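\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KO}{\mathit{KO}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\ch}{ch}

\title{Spin$^r$ Structures and the Immersion Bound:\\ Closed Manifolds of Maximal Spin Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
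\maketitle

\begin{abstract}
The spin type of an oriented manifold is the least $r$ for which it has a spin$^r$ structure. Equivalently, it is the least codimension in which the manifold immerses in a spin manifold. For a closed $n$-manifold it is at most $n-\alpha(n)$ by Cohen's immersion theorem, where $\alpha(n)$ is the number of ones in the binary expansion of $n$. We prove that this bound is attained for every $n\equiv 1 \bmod 4$ with $n\geq 512$. For the other $n\geq 512$ we determine the largest spin type to within one, apart from a sparse family where we determine it to within three. The proofs use twisted spin$^r$ spinors, together with manifolds on which $w_2$ determines all the Stiefel--Whitney classes of an oriented vector bundle.

\medskip\noindent
\emph{Key words:} spin$^r$ structures; twisted spinors; immersions; Stiefel--Whitney classes

\noindent
\emph{2020 Mathematics Subject Classification:} 57R15; 57R42; 53C27; 55R50
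\end{abstract}

\section{Introduction}

Spin geometry reads global information about a manifold from its spinor bundle, and so it needs a topological hypothesis: the structure group has to lift to $\Spin(n)$. This hypothesis can be weakened by enlarging the group. Following Espinosa and Herrera \cite{EH}, an oriented $n$-manifold is called \emph{spin$^r$} if its structure group lifts to
\[
\Spin^r(n)=(\Spin(n)\times\Spin(r))/\langle(-1,-1)\rangle .
\]
Such a manifold still has twisted spinor bundles and Dirac operators. The values $r=1,2,3$ give the spin, spin$^{\C}$ and spin$^{\mathbb H}$ conditions. Every oriented manifold $M$ is spin$^r$ for some $r$. The least such $r$ is the \emph{spin type} of $M$ \cite{AL}, which we denote by $\kappa(M)$.

Albanese and Milivojevi\'c \cite{AM} showed that $\kappa(M)$ is also the least codimension in which $M$ immerses, or embeds, in a spin manifold. They studied how large it can be. If we put
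\[
\kappa(n)=\max\{\kappa(M)\mid M\text{ is a closed oriented $n$-manifold}\},
\]
then their results include the following:
\begin{itemize}\itemsep=0pt
\item $\kappa(n)=3$ for $5\leq n\leq 7$, and $\kappa(n)\geq 4$ for $n\geq 8$;
\item $\kappa(n)\to\infty$ as $n\to\infty$;
\item $\kappa(n)\leq n-\alpha(n)$, as a consequence of Cohen's immersion theorem \cite{Co}.
\end{itemize}
Here $\alpha(n)$ is the number of ones in the binary expansion of $n$. This leaves the problem of determining $\kappa(n)$, and in particular of deciding whether Cohen's bound improves when Euclidean space is replaced by an arbitrary spin manifold. As far as we know, no value of $\kappa(n)$ with $n\geq 8$ has been found, nor has it been shown that $\kappa(n)/n\to 1$.

The usual examples of non-immersions do not help. For instance, $\C\mathbb P^{2^s}$ has dimension $n=2^{s+1}$ and needs codimension at least $n-2$ in Euclidean space, yet it is spin$^2$. The difficulty is that one has to bound the rank of \emph{every} oriented bundle $E$ with $w_2(E)=w_2(M)$, and not just that of the normal bundle.

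For invariant structures on projective spaces, Artacho and Hofmann \cite{AH} solve minimisation problems of this kind by representation theory. The isotropy group has so few small representations that the auxiliary bundle $E$ is forced, and the twisted spinor modules can then be analysed directly. We treat manifolds with no symmetry, in two ways:
\begin{enumerate}\itemsep=0pt
\item[(1)] We construct manifolds on which the index of a twisted Dirac operator depends only on the dimension and the real type of the twisting spinor module. This bounds $r$ without any knowledge of $E$, and the bound is sharp when $n\equiv1\bmod 4$ and $\alpha(n)\leq 3$.
\item[(2)] We take a space with very few vector bundles, and construct manifolds which approximate it up to the middle dimension. On them, $E$ is forced to have the Stiefel--Whitney classes of the normal bundle. This deals with $\alpha(n)\geq 4$.
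\end{enumerate}
The first method develops the use of Mayer's integrality theorem \cite{Ma} and of manifolds with little rational cohomology in \cite{AM}. The second uses the Thom spectrum of $\Omega^2S^3$, whose role in immersion theory goes back to Mahowald, Brown--Peterson and Cohen \cite{Mah,BP,Co}. We obtain the following.

\begin{Theorem*}
Let $n\geq 5$ with $n\equiv 1\bmod 4$, and suppose that $n\geq 512$ or $\alpha(n)\leq 3$. Then
\[
\kappa(n)=n-\alpha(n).
\]
In other words, some closed oriented $n$-manifold does not immerse in any spin manifold of dimension $2n-\alpha(n)-1$. More generally, $\kappa(n)$ satisfies the bounds in Table~\ref{table:summary} for all $n\geq 512$, and $\kappa(n)\geq n-1-2\log_2n$ for all $n\geq 5$.
\end{Theorem*}

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
$n\geq 512$ & Lower bound & Upper bound \cite{Co,AM} & Source of lower bound\\
\midrule
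$n\equiv 1\bmod 4$, $\alpha(n)\leq 3$ & $n-\alpha(n)$ & $n-\alpha(n)$ & Theorem~\ref{thm:index}\\
$n\equiv 1\bmod 4$, $\alpha(n)\geq 4$ & $n-\alpha(n)$ & $n-\alpha(n)$ & Theorem~\ref{thm:rigid}\\
$n\equiv 2,3\bmod 4$ & $n-\alpha(n)-1$ & $n-\alpha(n)$ & products with tori\\
$n\equiv 0\bmod 4$, $\alpha(n)\geq 3$ & $n-\alpha(n)-1$ & $n-\alpha(n)$ & Theorem~\ref{thm:rigid}\\
$n\equiv 0\bmod 4$, $\alpha(n)\leq 2$ & $n-4$ & $n-\alpha(n)$ & Theorem~\ref{thm:rigid}\\
\bottomrule
\end{tabular}
\caption{Bounds for the largest spin type $\kappa(n)$ of a closed oriented $n$-manifold.}
\label{table:summary}
\end{table}

We do not close the gaps in the last three rows; see Remark~\ref{rem:gap}.

\section{Preliminaries}

In this section we collect the results on spin$^r$ manifolds and from homotopy theory that we need. For spinors and index theory we refer to \cite{LM}.

\subsection{Some notation}

\begin{enumerate}\itemsep=0pt
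\item[(1)] Homology and cohomology have coefficients in $\F_2$ unless others are shown. We write $K_j$ for the Eilenberg--MacLane space $K(\Z/2,j)$, and $\iota\in H^j(K_j)$ for its fundamental class.
\item[(2)] The $m$-skeleton of a complex $Y$ is denoted by $Y^{(m)}$. Complexes of finite type are taken to have finite skeleta.
\item[(3)] The total Stiefel--Whitney class is $w$, and $\overline w(M)$ is that of the stable normal bundle of $M$. A stable bundle is \emph{spin} if $w_1=w_2=0$. Since $BO$ and its localisation $BO_{(2)}$ have the same mod~$2$ cohomology, these notions make sense for $2$-local $\KO$-classes.
\item[(4)] We write $\varphi(m)$ for the number of integers $1\leq s\leq m$ with $s\equiv 0,1,2,4\bmod 8$. Note that $\varphi(m)\geq\lfloor m/2\rfloor$.
\end{enumerate}

\subsection{Spin$^r$ structures and twisted spinors}

A spin$^r$ structure has an associated oriented bundle of rank $r$, its \emph{auxiliary bundle}. The existence of the structure can be read off from this bundle.

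\begin{Proposition}[\cite{AM}]\label{prop:AM}
For an oriented manifold $M$, the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $M$ is spin$^r$;
\item[$(2)$] there is an oriented vector bundle $E\to M$ of rank $r$ with $w_2(E)=w_2(M)$;
\item[$(3)$] $M$ immerses in a spin manifold with codimension $r$.
\end{enumerate}
\end{Proposition}

By (2), a spin$^r$ manifold is spin$^{r+1}$, and $\kappa(M\times S^d)=\kappa(M)$. In particular, $\kappa(n)$ is non-decreasing in $n$. Every closed $n$-manifold with $n\geq 2$ immerses in $\mathbb R^{2n-\alpha(n)}$ \cite{Co}, so (3) gives
\begin{equation}\label{eq:upper}
\kappa(n)\leq n-\alpha(n).
\end{equation}

Let $S_r$ be the complex spinor module of $\Spin(r)$ if $r$ is odd, and a half-spinor module if $r$ is even. Its dimension is $2^{\lfloor (r-1)/2\rfloor}$. If $d$ is even and $\Delta_d^\pm$ are the half-spinor modules of $\Spin(d)$, then $\Delta_d^\pm\otimes S_r$ are representations of $\Spin^r(d)$. They define twisted spinor bundles on any spin$^r$ manifold of dimension $d$. We need the following special case of Mayer's theorem \cite{Ma}.

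\begin{Proposition}\label{prop:integrality}
Let $W$ be a closed connected spin$^r$ manifold of dimension $d\equiv 0\bmod 4$. Let $\zeta\in\KO(W)$ be such that $\ch(\zeta\otimes\C)\in H^*(W;\Q)$ is concentrated in degree $d$. Then
\[
I=2^{\lfloor (r-1)/2\rfloor}\,\langle\ch(\zeta\otimes\C),[W]\rangle
\]
is an integer. It is even if $(d,r)\equiv(0,5)$ or $(4,1)\bmod 8$.
\end{Proposition}

\begin{proof}
Consider the Dirac operator on the twisted spinor bundles, with coefficients in $\zeta\otimes\C$. By the Atiyah--Singer theorem its index is, up to sign,
\[
\langle\hat A(W)\,\ch_{S_r}(E)\,\ch(\zeta\otimes\C),[W]\rangle,
\]
where $\ch_{S_r}(E)$ is a rational characteristic class of the auxiliary bundle with constant term $\dim S_r$. By hypothesis only the constant terms of the first two factors contribute, so the index is $\pm I$.

The module $\Delta_d^+\oplus\Delta_d^-$ has a real structure if $d\equiv 0\bmod 8$, and a quaternionic structure if $d\equiv4\bmod 8$. In both cases the structure preserves the grading and commutes with Clifford multiplication. The module $S_r$ is real if $r\equiv 1\bmod 8$, and quaternionic if $r\equiv 5\bmod 8$. In the two cases of the statement the tensor product is therefore quaternionic. Since $\zeta$ is a difference of real bundles, the kernels and cokernels involved are quaternionic vector spaces, and the index is even.
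\end{proof}

\subsection{Stiefel--Whitney classes}

We shall use three facts. The first is elementary.

\begin{Lemma}\label{lem:first}
If $w(\sigma)\neq 1$, then the first non-zero class $w_i(\sigma)$ with $i>0$ has degree $i=2^s$. If $s\geq 2$, then $\Sq^1w_{2^s}(\sigma)=0$.
\end{Lemma}

\begin{proof}
The first claim is a standard consequence of Wu's formula. If $s\geq 2$ and the lower classes vanish, the same formula gives $\Sq^1w_{2^s}=w_{2^s+1}$ and
$0=\Sq^2w_{2^s-1}=\binom{2^s-2}{2}w_{2^s+1}$. The binomial coefficient is odd.
\end{proof}

The second follows from Stong's computation of the cohomology of the connective covers of $BO$. It says that the Stiefel--Whitney classes of a bundle over an $n$-dimensional complex depend only on its restriction to a skeleton of dimension about $2\log_2n$.

\begin{Theorem}[\cite{St}]\label{thm:stong}
If a stable real bundle $\sigma$ over a complex $Y$ is trivial over $Y^{(m)}$, then $w_i(\sigma)=0$ for $0<i<2^{\varphi(m)}$.
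\end{Theorem}

For finite $Y$ the same holds for $2$-local classes, as one sees by passing to an odd multiple.

The third is Massey's formula \cite{MP}. Let $\chi(\Sq^k)$ be the component of degree $k$ of the inverse of the total Steenrod square. If $M$ is a closed $n$-manifold and $y\in H^j(M)$, then
\begin{equation}\label{eq:massey}
\langle\overline w_{n-j}(M)\,y,[M]\rangle=\langle\chi(\Sq^{n-j})y,[M]\rangle .
\end{equation}

\begin{Definition}
A pair $(n,j)$ is \emph{admissible} if there is an integral class $z\in H_n(K_j;\Z)$ with $\langle\chi(\Sq^{n-j})\iota,z\rangle=1$.
\end{Definition}

By \eqref{eq:massey} and Poincar\'e duality, $(n,j)$ is admissible whenever some closed oriented $n$-manifold has $\overline w_{n-j}\neq0$.

\begin{Lemma}[\cite{MP,DW}]\label{lem:admissible}
The following pairs are admissible:
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $(n,\alpha(n))$, for $n\equiv 1\bmod 4$ and $n\geq 5$;
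\item[$(2)$] $(n,\alpha(n)+1)$, for $n\equiv 0\bmod 4$;
\item[$(3)$] $(n,4)$, for $n\equiv 0\bmod 4$ with $n\geq 8$ and $\alpha(n)\leq 2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Put $j=\alpha(n)$ and $c=\chi(\Sq^{n-j})\iota$. Pull $c$ back along the map $(\mathbb{RP}^\infty)^j\to K_j$ given by $t_1\cdots t_j$. The total operation $\chi(\Sq)$ is multiplicative and sends $t_i$ to $\sum_{e\geq 0}t_i^{2^e}$. Hence $c$ pulls back to the sum of all monomials whose exponents are a permutation of the powers of $2$ in the binary expansion of $n$. Applying $\Sq^1$ replaces the exponent $1$ by $2$. As the exponent $2$ did not occur before, no cancellation takes place, and $\Sq^1c\neq 0$. Choose $z'\in H_{n+1}(K_j)$ with $\langle\Sq^1c,z'\rangle=1$, and let $z$ be its integral Bockstein.

(2) For these $n$ there is a closed oriented $n$-manifold with $\overline w_{n-\alpha(n)-1}\neq 0$ \cite{MP,DW}.

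(3) We can write $n=2^{s+1}+2^{t+1}$ with $s,t\geq 1$. Since $\overline w(\C\mathbb P^{2^s})=(1+x)^{2^s-1}$, the manifold $\C\mathbb P^{2^s}\times\C\mathbb P^{2^t}$ has $\overline w_{n-4}\neq 0$.
\end{proof}

\subsection{Normal structures over a double loop space}\label{sec:X}

Let $X=\Omega^2(S^3\langle3\rangle)$ be the universal cover of $\Omega^2S^3$. It is a space of finite type with $\pi_2(X)=\Z/2$, and $\Omega^2S^3\simeq S^1\times X$. Recall from \cite{CLM} that
\[
H_*(\Omega^2S^3)=\F_2[x_1,x_2,\dots],\qquad \deg x_i=2^i-1,\qquad \beta x_1=0,\quad\beta x_2=x_1^2,
\]
where the Bockstein $\beta$ is a derivation, and that $H_*(X)$ is the subalgebra $\F_2[x_1^2,x_2,x_3,\dots]$. Give $x_i$ the weight $2^{i-1}$.

By Snaith's theorem \cite{Sn}, $\Omega^2S^3$ splits stably as a wedge of finite complexes $D_l$ with $l\geq 1$. The cells of $D_l$, other than the base point, have dimensions between $l$ and $2l-1$, and $\widetilde H_*(D_l)$ has the monomials of weight $l$ as a basis. Let $p_l\colon\Sigma^\infty X\to\Sigma^\infty D_l$ be the restriction to $X$ of the $l$-th projection. Since $H_*(X)$ is spanned by the monomials of even weight, the map
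\begin{equation}\label{eq:splitting}
(p_l)_l\colon\ \Sigma^\infty X\longrightarrow\bigvee_{l\text{ even}}\Sigma^\infty D_l
\end{equation}
is an isomorphism in mod $2$ homology, and hence a $2$-local equivalence.

The M\"obius bundle $S^1\to BO$ extends to a double loop map $\Omega^2S^3\to BO$. We denote its restriction to $X$ by $\xi$. This is an oriented stable bundle.

\begin{Theorem}[\cite{Mah,CMT}]\label{thm:mahowald}
The Thom class of $\xi$ is a $2$-local equivalence from the Thom spectrum of $\xi$ to the integral Eilenberg--MacLane spectrum.
\end{Theorem}

\begin{Proposition}\label{prop:surgery}
Let $n\geq 6$, $j\geq 2$ and $z\in H_n(K_j;\Z)$. There are a closed oriented $n$-manifold $M$ and an $\lfloor n/2\rfloor$-connected map $g=(g_1,g_2)\colon M\to X\times K_j$ such that $(g_2)_*[M]$ is an odd multiple of $z$.
\end{Proposition}

\begin{proof}
Consider closed $n$-manifolds with a map $g$ to $X\times K_j$ and an identification of the stable normal bundle with $g_1^*\xi$. By the Pontryagin--Thom construction and Theorem~\ref{thm:mahowald}, the map $(M,g)\mapsto(g_2)_*[M]$ from their bordism group to $H_n(K_j;\Z)$ is an isomorphism after localisation at $2$. So an odd multiple of $z$ lies in its image. As $X\times K_j$ is connected and of finite type, surgery below the middle dimension makes $g$ an $\lfloor n/2\rfloor$-connected map without changing the bordism class \cite[Corollary~1]{Kr}.
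\end{proof}

\section{Manifolds of large spin type}

We treat the two constructions separately, and combine them in Section~\ref{sec:proof}.

\subsection{Manifolds over $\SU/\SO$}

Throughout this subsection $n=4q+1$ with $q\geq 1$, so that $\alpha(n)=\alpha(q)+1$. Let $B=\SU/\SO$, and consider the maps
\[
\pi\colon\SU\to B,\quad \pi(h)=h\SO,\qquad\qquad c\colon B\to\SU,\quad c(h\SO)=hh^T .
\]
By Bott periodicity, a map $f\colon M\to B$ defines a class in $\KO^{-7}(M)$, and its complexification corresponds, up to sign, to $cf\in[M,\mathrm U]=K^{-1}(M)$. In particular, $c$ is a map of H-spaces.

Let $a_{2i+1}\in H^{2i+1}(\SU;\Z)$ be the primitive generators, so that the odd Chern character is $\sum_i\pm a_{2i+1}/i!$. Put $u_l=c^*a_{4l+1}$. Transposition acts on $a_{2i+1}$ by $(-1)^i$, and so
\begin{equation}\label{eq:twice}
\pi^*u_l=2a_{4l+1}.
\end{equation}
We use two classical facts \cite{MT}. First, $H^*(B;\Q)$ is the exterior algebra on the primitive classes $u_1,u_2,\dots$; in particular, the primitive classes $c^*a_{4l+3}$ vanish rationally. Second, $H^*(B)$ is generated by the Stiefel--Whitney classes of the $\SO$-bundle $\pi$.

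\subsubsection{Construction}

\begin{Lemma}\label{lem:primitive}
There is a class $z\in H_n(B;\Z)$ on which $u_q$ is odd and every decomposable rational class vanishes.
\end{Lemma}

\begin{proof}
We first show that each $u_l$ is odd on some integral homology class. Otherwise $u_l=2v$ modulo torsion, for some $v\in H^{4l+1}(B;\Z)$. As $H^*(\SU;\Z)$ is torsion-free, \eqref{eq:twice} gives $\pi^*v=a_{4l+1}$, which is non-zero mod $2$. But the bundle $\pi$ becomes trivial when pulled back along $\pi$, so $\pi^*$ vanishes on mod $2$ cohomology in positive degrees. This is a contradiction.

Now let $\mathcal H$ be the Pontryagin algebra $H_*(B;\Z_{(2)})$ modulo torsion. Since the $u_l$ are primitive of odd degree, cap product with $u_l$ defines an odd derivation $\partial_l$ of $\mathcal H$. These derivations anticommute and square to zero. We construct, by induction on $l$, classes $z_l\in\mathcal H_{4l+1}$ with
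\[
\partial_lz_l=1,\qquad \partial_iz_l=0\quad\text{for }i<l.
\]
By the first paragraph there is $z\in\mathcal H_{4l+1}$ with $\partial_lz=1$. For $i=1,\dots,l-1$ in turn, replace $z$ by $z-z_i\,\partial_iz$. The new class is annihilated by $\partial_i$, and it is still annihilated by $\partial_1,\dots,\partial_{i-1}$, because these annihilate $z_i$. The value $\partial_lz$ does not change, because a primitive class vanishes on products of classes of positive degree. This defines $z_l$.

Every decomposable rational class of degree $n$ lies in the ideal generated by $u_1,\dots,u_{q-1}$, and so it vanishes on $z_q$. A suitable odd multiple of $z_q$ is the image of an integral class $z$.
\end{proof}

\begin{Proposition}\label{prop:fraction}
There are a closed connected oriented $n$-manifold $M$ and a class $\zeta\in\KO(M\times S^7)$ such that $\ch(\zeta\otimes\C)$ is concentrated in the top degree and
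\[
\langle\ch(\zeta\otimes\C),[M\times S^7]\rangle=\frac{b}{(2q)!},\qquad\text{with $b$ an odd integer}.
\]
\end{Proposition}

\begin{proof}
Let $F$ be the homotopy fibre of the map
\[
(u_1,\dots,u_{q-1})\colon\ B\to\prod_{l=1}^{q-1}K(\Q,4l+1).
\]
The fibre of $F\to B$ is a product of spaces $K(\Q,4l)$, and has the mod $p$ homology of a point for every prime $p$. Hence $H_n(B,F;\Z)$ is a rational vector space. Moreover, $H^*(F;\Q)$ is the exterior algebra on the $u_l$ with $l\geq q$. The image of $H_n(F;\Q)$ in $H_n(B;\Q)$ is therefore the annihilator of the decomposable classes. It follows that the class $z$ of Lemma~\ref{lem:primitive} maps to zero in $H_n(B,F;\Z)$, and so it lifts to $H_n(F;\Z)$.

An odd multiple of any integral homology class is represented by a closed oriented manifold \cite[Section~15]{CF}, which we may take to be connected. We obtain a map $f\colon M\to B$ which factors through $F$, and for which $\langle f^*u_q,[M]\rangle$ is odd. The classes $f^*u_l$ with $l<q$ vanish rationally, so the odd Chern character of $cf$ is $\pm f^*u_q/(2q)!$. Let $\zeta$ be the image of $[f]$ under $\KO^{-7}(M)\to\KO(M\times S^7)$.
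\end{proof}

\subsubsection{Spin$^r$ structures}

\begin{Theorem}\label{thm:index}
The manifold $M$ of Proposition~\ref{prop:fraction} satisfies
\[
\kappa(M)\geq n-2\alpha(n)+2 .
\]
If $\alpha(n)\leq 3$, then $\kappa(M)=n-\alpha(n)$.
\end{Theorem}

\begin{proof}
The exponent of $2$ in $(2q)!$ is $2q-\alpha(q)$. Suppose that $M$ is spin$^r$, and apply Proposition~\ref{prop:integrality} to $W=M\times S^7$, which has dimension $d=n+7$. The exponent of $2$ in the number $I$ is
\[
\lfloor (r-1)/2\rfloor-2q+\alpha(q).
\]
This must be non-negative, so $r\geq 4q-2\alpha(q)+1=n-2\alpha(n)+2$. If $\alpha(n)=2$, this is the upper bound \eqref{eq:upper}.

If $\alpha(n)=3$, it remains to exclude $r=n-4$. For this value of $r$ the exponent is zero, so $I$ is odd. However, $(d,r)\equiv(0,5)\bmod 8$ if $n\equiv 1\bmod 8$, and $(d,r)\equiv(4,1)\bmod 8$ if $n\equiv 5\bmod 8$. In both cases $I$ has to be even.
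\end{proof}

For example, $\kappa(9)=7$, $\kappa(13)=10$, $\kappa(17)=15$, $\kappa(21)=18$ and $\kappa(25)=22$.

\subsection{Manifolds over $X\times K_j$}

We now turn to the manifolds of Proposition~\ref{prop:surgery}. Our aim is to show that spin bundles over them have trivial Stiefel--Whitney classes. The map $g$ gives no control above the middle dimension, but by Theorem~\ref{thm:stong} it is enough to understand bundles over a skeleton of logarithmic dimension. We examine the two factors of $X\times K_j$ in turn.

\subsubsection{Bundles over $X$}

\begin{Lemma}\label{lem:X}
Let $l$ be even, and let $\sigma\in\widetilde{\KO}(D_l)_{(2)}$ be spin. Then $w(\sigma)=1$, and the class $p_l^*\sigma$ over $X$ also has total Stiefel--Whitney class $1$.
\end{Lemma}

\begin{proof}
The reduced cohomology of $D_l$ lies in degrees $l,\dots,2l-1$. If $l\geq 10$, then $D_l$ is $(l-1)$-connected and $2^{\varphi(l-1)}\geq 2l$, so $w(\sigma)=1$ by Theorem~\ref{thm:stong}.

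For $l\leq 8$ we use Lemma~\ref{lem:first}. If $l=2$, the first non-zero class could only be $w_2$, which vanishes by hypothesis. If $l=4,6,8$, it could only lie in degree $4,8,8$ respectively, and it would be annihilated by $\Sq^1$. The relevant homology groups are one-dimensional, with generators
\[
x_1^4=\beta(x_1^2x_2)\in H_4(D_4),\qquad x_1^2x_2^2=\beta(x_2^3)\in H_8(D_6),\qquad x_1^8=\beta(x_1^6x_2)\in H_8(D_8).
\]
Thus $\Sq^1$ is injective on the dual cohomology groups, and again $w(\sigma)=1$.

Equivalently, $\sigma\colon D_l\to BO_{(2)}$ vanishes on reduced homology. The class $p_l^*\sigma$ is the composite of the adjoint $X\to\Omega^\infty\Sigma^\infty D_l$ of $p_l$ with the infinite loop map $\Omega^\infty\Sigma^\infty D_l\to BO_{(2)}$ extending $\sigma$. The homology of $\Omega^\infty\Sigma^\infty D_l$ is generated by $\widetilde H_*(D_l)$ under products and Dyer--Lashof operations \cite{CLM}. So the extension also vanishes on reduced homology, and $w(p_l^*\sigma)=1$.
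\end{proof}

\subsubsection{Bundles over $K_j$}

Anderson and Hodgkin \cite{AnH} proved that $K_j$ has no reduced $K$-theory for $j\geq 2$. Its skeleta do carry bundles, and we need to know how quickly these disappear. We use symmetric products of an acyclic complex, a device familiar from unstable localisation theory \cite{Bo}.

Call a finite pointed complex \emph{acyclic} if its reduced complex $K$-homology vanishes. If two terms of a cofibre sequence are acyclic, then so is the third. The smash product of an acyclic complex with any finite complex is acyclic. An acyclic complex also has trivial reduced $\KO$-cohomology, because complex $K$-theory is the cofibre of the nilpotent element $\eta$ acting on $\KO$.

\begin{Lemma}\label{lem:K}
Let $j\geq 4$, $s\geq 1$ and $m\leq j+2s-1$. Up to homotopy, the inclusion $K_j^{(m)}\to K_j$ factors through an acyclic complex $C$ of dimension at most $s(j+10)$.
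\end{Lemma}

\begin{proof}
Write $P^d=S^{d-1}\cup_2e^d$. For $d\geq 5$, the Adams map $P^{d+8}\to P^d$ exists as a map of spaces and induces an isomorphism in $K$-theory \cite{CN}. Let $A$ be its mapping cone for $d=j+1$, which we realise as a simplicial complex of dimension $j+10$. Then $A$ is acyclic and $(j-1)$-connected, with $H_j(A;\Z)=\Z/2$. We take $C$ to be the symmetric product $\SP^s(A)$, which has dimension $s(j+10)$.

By the Dold--Thom theorem \cite{DT}, $K_j$ is a homotopy retract of $\SP^\infty(A)$. By \cite[Satz~12.1]{DP}, the reduced integral homology of $\SP^t(A)/\SP^{t-1}(A)$ vanishes below degree $j+2t-2$. The inclusion $C\to\SP^\infty(A)$ is therefore $(j+2s-1)$-connected. So the map $K_j^{(m)}\to K_j\to\SP^\infty(A)$ deforms into $C$, and composing with the retraction gives the factorisation.

It remains to prove that $C$ is acyclic. It is enough to do so for each quotient $\SP^t(A)/\SP^{t-1}(A)=A^{\wedge t}/\mathfrak S_t$ with $t\geq1$. For $l\geq 1$, let $\Delta\subseteq A^{\wedge l}$ consist of the base point and the points with two equal coordinates. It is a union of partial diagonals, and these and all their intersections are positive smash powers of $A$. By Mayer--Vietoris, $\Delta$ is acyclic, and hence so is $A^{\wedge l}/\Delta$.

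Now filter $A^{\wedge t}/\mathfrak S_t$ by the number $l$ of distinct coordinates. The $l$-th quotient is a wedge, indexed by the partitions of $t$ into $l$ parts, of spaces $(A^{\wedge l}/\Delta)/\Gamma$, where $\Gamma\subseteq\mathfrak S_l$ permutes the equal parts. The group $\Gamma$ acts freely away from the base point. So each of these spaces is equivalent to the based homotopy orbit space of an acyclic complex, and is acyclic by the homotopy orbit spectral sequence.
\end{proof}

\subsubsection{Spin$^r$ structures}

\begin{Theorem}\label{thm:rigid}
Let $n\geq 512$, and let $(n,j)$ be admissible with $4\leq j\leq\lfloor\log_2n\rfloor+2$. Then there is a closed simply connected $n$-manifold $M$ such that:
\begin{enumerate}\itemsep=0pt
\item[$(1)$] $\overline w_{n-j}(M)\neq 0$;
\item[$(2)$] every oriented vector bundle $E\to M$ with $w_2(E)=w_2(M)$ has $w(E)=\overline w(M)$.
\end{enumerate}
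In particular, $\kappa(M)\geq n-j$.
\end{Theorem}

\begin{proof}
Let $z$ be as in the definition of admissibility, put $Z=X\times K_j$, and let $g=(g_1,g_2)\colon M\to Z$ be given by Proposition~\ref{prop:surgery}. Then $M$ is simply connected. Applying \eqref{eq:massey} to $y=g_2^*\iota$ gives
\[
\langle\overline w_{n-j}(M)\,y,[M]\rangle=\langle\chi(\Sq^{n-j})\iota,z\rangle=1,
\]
which proves (1).

For (2), let $\sigma$ be the difference between $E$ and the stable normal bundle of $M$, regarded as a reduced $\KO$-class. It is spin, and we have to show that $w(\sigma)=1$. We work in the $2$-local stable category, omit $\Sigma^\infty$ from the notation, and view $\sigma$ as a map $M\to\KO$. Since $\sigma$ is spin, this map factors through the $3$-connected cover of $\KO$.

Put $a=\lfloor\log_2n\rfloor\geq 9$ and $m=2a+2$. As $j\geq 4$, we have $m\leq j+2a-1$, so Lemma~\ref{lem:K} applies with $s=a$. Let $C$ be the resulting acyclic complex. The projection $Z\to X$ and the collapse map $Z\to X_+\wedge K_j$, together with \eqref{eq:splitting}, give an equivalence
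\[
Z\simeq\Bigl(\bigvee_{l\text{ even}}D_l\Bigr)\vee(X_+\wedge K_j).
\]
Define
\[
T=\Bigl(\bigvee_{l\text{ even},\ l\leq m}D_l\Bigr)\vee\bigl(X^{(m)}_+\wedge C\bigr),
\]
and let $e\colon T\to Z$ be the evident map. Since $j\leq a+2$ and $a\geq 9$,
\begin{equation}\label{eq:dimension}
\dim T\leq\max\{2m-1,\ m+a(j+10)\}\leq a^2+14a+2<2^{a-1}\leq\lfloor n/2\rfloor .
\end{equation}

Let $i\colon M^{(m)}\to M$ be the inclusion. By cellular approximation, the components of $gi$ in the summands $D_l$ with $l>m$ are null, and its component in $X_+\wedge K_j$ factors through $X^{(m)}_+\wedge K_j^{(m)}$. By Lemma~\ref{lem:K}, the latter also factors through $X^{(m)}_+\wedge C$. Hence $gi=eb$ for some map $b\colon M^{(m)}\to T$ whose component in $D_l$ is $p_lg_1i$.

The map $g$ is $\lfloor n/2\rfloor$-connected, so composition with $g$ is bijective on stable maps out of any complex of dimension less than $\lfloor n/2\rfloor$. By \eqref{eq:dimension}, we can write $e=g\tilde e$ with $\tilde e\colon T\to M$. Then $g\tilde eb=gi$, and so
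\[
\tilde eb=i .
\]

Consider the class $\tilde e^*\sigma$ over $T$. It vanishes on the summand $X^{(m)}_+\wedge C$, which is acyclic. Its restriction $\sigma_l$ to $D_l$ factors through the $3$-connected cover of $\KO$, and so it is spin. Therefore
\[
i^*\sigma=b^*\tilde e^*\sigma=\sum_l i^*g_1^*p_l^*\sigma_l .
\]
This says that the class $\tau=\sigma-\sum_lg_1^*p_l^*\sigma_l$ is trivial over $M^{(m)}$. Since $2^{\varphi(m)}\geq 2^{a+1}>n$, Theorem~\ref{thm:stong} gives $w(\tau)=1$. By Lemma~\ref{lem:X}, $w(p_l^*\sigma_l)=1$ for every $l$. Hence $w(\sigma)=1$, which proves (2).

Finally, (1) and (2) show that every bundle $E$ as in (2) has rank at least $n-j$. By Proposition~\ref{prop:AM}, $\kappa(M)\geq n-j$.
\end{proof}

\begin{Remark}
These manifolds have $H_2(M;\Z)=\Z/2$, and so $H^2(M;\Z)=0$. Every spin$^{\C}$ bundle over them is therefore spin. It follows that they do not immerse with codimension less than $n-j$ in any spin$^{\C}$ manifold either, and in particular not in any almost complex manifold.
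\end{Remark}

\subsection{Proof of the main theorem}\label{sec:proof}

All the upper bounds are \eqref{eq:upper}. For the lower bounds, note that $\alpha(n)\leq\lfloor\log_2n\rfloor+1$, so the values of $j$ used below lie in the range of Theorem~\ref{thm:rigid}.

Suppose that $n\equiv 1\bmod 4$ and $n\geq 5$. If $\alpha(n)\leq 3$, then $\kappa(n)=n-\alpha(n)$ by Theorem~\ref{thm:index}. If $\alpha(n)\geq 4$ and $n\geq 512$, the same follows from Theorem~\ref{thm:rigid} with $j=\alpha(n)$ and Lemma~\ref{lem:admissible}(1).

Suppose that $n\geq 512$ and $n\equiv 2$ or $3\bmod 4$. Let $n'=n-1$ or $n-2$ respectively, so that $n'\equiv 1\bmod 4$ and $n'\geq 513$. Then
\[
\kappa(n)\geq\kappa(n')=n'-\alpha(n')=n-\alpha(n)-1 .
\]

Suppose that $n\geq 512$ and $n\equiv 0\bmod 4$. We apply Theorem~\ref{thm:rigid} with $j=\alpha(n)+1$ if $\alpha(n)\geq 3$, and with $j=4$ otherwise. These pairs are admissible by Lemma~\ref{lem:admissible}(2) and (3).

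Finally, for any $n\geq 5$, let $n'$ be the largest integer with $n'\leq n$ and $n'\equiv 1\bmod 4$. Then $n'\geq n-3$ and $\alpha(n')\leq\log_2n$, so Theorem~\ref{thm:index} gives
\[
\kappa(n)\geq n'-2\alpha(n')+2\geq n-1-2\log_2n .
\]
This completes the proof. \qed

\begin{Remark}\label{rem:gap}
For $n\not\equiv 1\bmod 4$, every closed oriented $n$-manifold has $\overline w_{n-\alpha(n)}=0$ \cite{MP}. If all these manifolds immerse in $\mathbb R^{2n-\alpha(n)-1}$, then the lower bounds in the third and fourth rows of Table~\ref{table:summary} are the exact values. We do not know whether they do. The weaker bound in the last row comes from the hypothesis $j\geq 4$ in Lemma~\ref{lem:K}. The first dimension $n\equiv 1\bmod 4$ in which our results leave $\kappa(n)$ undetermined is $n=29$, where they give $23\leq\kappa(29)\leq 25$.
\end{Remark}

\end{document}
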